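\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\GG{\mathcal{G}}
\newcommand\KK{\mathcal{K}}
\newcommand\LL{\mathcal{L}}
\newcommand\bfa{\mathbf{a}}
\newcommand\bfb{\mathbf{b}}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ga\gamma
\newcommand\de\delta
\newcommand\ep\varepsilon
\newcommand\ka\kappa
\newcommand\la\lambda
\newcommand\si\sigma
\newcommand\om\omega
\newcommand\tha\theta
\newcommand\pa\partial
\newcommand\iy\infty
\newcommand\thalf{\tfrac12}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
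\newcommand\Proof{\noindent{\bf Proof}\quad}

\begin{document}
\title{A classification of mutually inverse lower triangular matrices
with factorial entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the pairs of mutually inverse lower triangular matrices for which
the entries of both are products and quotients of factorials of linear forms
with integer coefficients. The number of factorials and their complex shifts
are arbitrary. Up to rescaling of rows and columns, only the binomial
inversion, Gould's inversion and the Gasper--Bressoud inversion occur. In two
boundary cases, and only there, an extra rational factor is possible. As an
application, an extension of the Brown--Roman formula to Jacobi polynomials is
shown to be the only one of its kind.
\end{abstract}

\section{Introduction}
Cagliero \& Koornwinder \cite{CK} inverted a family of lower triangular
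matrices with Jacobi polynomials as entries. They compared their result with
inversions by Brown \& Roman \cite{BR} and by J.~Koekoek \& R.~Koekoek
\cite{KK}, and they asked for larger families. Further families have since been
found, see for instance \cite{Al,NSG}. Behind such questions lies a more basic
one: which explicit matrix inversions exist at all? As far as we know, this has
not been answered even for the oldest class, where the entries are quotients of
factorials, as in most of Riordan's tables \cite{Ri}. We answer it for that
class.

Earlier work has mainly produced ever more general inversions. Gould's binomial
inversions \cite{Go} were followed by those of Gould \& Hsu \cite{GH},
Bressoud \cite{Br} and Gasper \cite{Ga}, and the last three were unified by
Krattenthaler \cite{Kr}. Egorychev \cite{Eg} organized Riordan's pairs by
deriving them from one residue formula. Closest to a converse is a criterion of
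Ma \cite{Ma} (see also \cite{WM}), but it assumes that both matrices have
Krattenthaler's product shape. We assume no relation between the factorials in a
matrix and those in its inverse. Nevertheless, Theorem \ref{main} shows that
only three families occur.

The paper is organized as follows. Section \ref{prelim} contains the
definitions, and Section \ref{series} treats Toeplitz matrices. The
classification is stated in Section \ref{results}, together with an application
to Jacobi polynomials and some open problems. The principal case of the proof
occupies Sections \ref{local} and \ref{comp}, and the boundary cases are settled
in Section \ref{boundary}. After Definition \ref{def} one can go directly to
Section \ref{results}. Section \ref{boundary} does not depend on Sections
\ref{local} and \ref{comp}.

\section{Preliminaries about factorial matrices}
\label{prelim}
A sequence $(f_j)_{j\ge0}$ of nonzero numbers, or its generating series, is
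called \emph{hypergeometric} if $f_{j+1}/f_j$ is given for all $j\ge0$ by one
rational function. A \emph{linear form} is an expression $\ell=pn+qk+c$ with
$p,q\in\ZZ$ and $c\in\CC$. If $pq\ne0$, its \emph{direction} is $-p/q$.
A \emph{gamma product} is an expression
\begin{equation}
a(n,k)=C\,z^{n-k}\prod_i\Gamma(p_in+q_ik+c_i)^{e_i}
\qquad(Cz\ne0,\quad p_i,q_i,e_i\in\ZZ,\quad p_i+q_i>0).
\label{gp}
\end{equation}

\begin{definition}
\label{def}
For lower triangular matrices, indexed by $n\ge k\ge0$, write $A\sim A'$ if
there are nonzero numbers $u_n,v_k$ such that $A_{n,k}=u_nv_kA'_{n,k}$, with
finitely many exceptions on each diagonal. Call $A$ \emph{factorial} if
$A\sim f_{n-k}\,a(n,k)$ with $f$ hypergeometric and $a$ a gamma product.
\end{definition}

The exceptions allow for zeros and poles of the gamma factors. Factorials with
$p+q=0$ are covered by $f$, and those with $p+q<0$ by
$(c)_{-m}=(-1)^m/(1-c)_m$. If $p+q<0$ we read $\Gamma(\ell)$ as
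$1/\Gamma(1-\ell)$.

The class of a factorial matrix is determined by its cross ratio
$A_{n,k}A_{n-1,k+1}/(A_{n-1,k}A_{n,k+1})$. The cross ratio of a gamma product
is a rational function, and it is determined by the Stirling expansion of
$\pa_n\pa_k\log a$. So we may work with formal expansions.

Let $A$ and $B=A^{-1}$ be factorial. Rescale so that $A_{k,k}=A_{k+1,k}=1$ for
large $k$; then $B_{k,k}=1=-B_{k+1,k}$. A gamma product can be made equal to 1
on the lines $n=k$ and $n=k+1$ by gamma factors in $n$ alone and in $k$ alone
and a change of $C,z$. Hence we may assume that
\begin{equation}
A_{n,k}=f_{n-k}\,a(n,k),\qquad B_{n,k}=g_{n-k}\,b(n,k),\qquad
f_0=f_1=g_0=-g_1=1,
\label{norm}
\end{equation}
with $a=b=1$ on these two lines. All diagonals are then rational functions, and
$AB=I=BA$ are identities between rational functions.

Put $x=k/n$. Stirling's formula gives
\begin{equation}
\log a(n,k)=nS(x)+\sum_{e\ge0}n^{-e}S_e(x),\qquad
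S''(x)=\sum_i\frac{e_iq_i^2}{p_i+q_ix}\,.
\label{stir}
\end{equation}
Here $\exp S_0$ is a product of powers of the $p_i+q_ix$, and $S_1,S_2,\ldots$
are rational. By the normalization there are no terms with $\log n$, and
$S(1)=S'(1)=S_0(1)=0$. So $a(n,n-j)$ has an expansion in $\CC[j][[n^{-1}]]$
with constant term 1, and likewise for $b$. Letting $n\to\iy$ in $AB=I$ we get
\begin{equation}
F(t)\,G(t)=1,\qquad F(t):=\sum f_jt^j,\quad G(t):=\sum g_jt^j.
\label{FG}
\end{equation}

For a direction $x_0$ put $w=k-x_0n$. Up to a factor $C_1C_2^w$, the factors of
\eqref{gp} with this direction have a product with formal expansion
\begin{equation}
\phi(w)=w^{mw+\al}e^{-mw}\big(1+O(w^{-1})\big),\qquad m=\sum e_iq_i .
\label{locfac}
\end{equation}
We call $\phi$ the \emph{local factor} at $x_0$. The integer $m$ is the residue
of $S''$ at $x_0$.

We will repeatedly use the following result of Harris \& Sibuya \cite{HS}; see
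also \cite{Sp}.
\begin{theorem}
\label{HS}
If $Y$ and $1/Y$, lying in a differential field extension of $\CC(t)$, both
satisfy nontrivial homogeneous linear differential equations over $\CC(t)$,
then $Y'/Y$ is algebraic over $\CC(t)$.
\end{theorem}

\section{Hypergeometric series with a hypergeometric reciprocal}
\label{series}
\begin{proposition}
\label{toep}
Let $F,G$ be hypergeometric with $F(0)=1$ and $FG=1$. After rescaling $t$, one
of the following holds.
\begin{enumerate}
\item[\bf(a)] $F=e^t$.
\item[\bf(b)] $F=(1-t)^{-\al}$ with $\al\notin\ZZ$.
\item[\bf(c)] $f_j=R(j)\,z^j\binom{pj+c}j$ with $R$ rational and $p\ge2$ an
integer. Moreover, \eqref{split} below holds with $F_0,G_0\ne0$ and
$\al,\al'\in\thalf+\ZZ$.
\end{enumerate}
\end{proposition}
\Proof
By Theorem \ref{HS} the function $F'/F$ is algebraic, so both series converge.
If both are entire, then $F$ has order at most one and no zeros, which gives
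(a). Otherwise, by symmetry and rescaling, let $f_{j+1}/f_j\to1$. Then $F$
solves a hypergeometric equation with regular singularities at $0,1,\iy$, and
the solutions holomorphic at 1 have codimension at most one \cite[\S2]{BH}.

If $F$ were meromorphic at 1, it would be rational. Then $f_j$ would be a
polynomial for large $j$, hence by the recurrence for all $j\ge0$, and so
$F(\iy)=0$. The same would apply to the rational non-polynomial function $G$,
which is absurd. So $F$ and $G$ are both branched at 1.

Let $T_0,T_1$ denote continuation around 0 and 1. Since $F'/F$ is algebraic, the
branches $E$ of $F$ span only finitely many lines $\CC E$. Thus $T_1$ is not
unipotent, and near $t=1$
\begin{equation}
F=F_0+F_1,\qquad G=G_0+G_1.
\label{split}
\end{equation}
Here $F_0,G_0$ are holomorphic, and $F_1,G_1$ are holomorphic units times
$(1-t)^{-\al}$ and $(1-t)^{-\al'}$, with $\al,\al'\notin\ZZ$. Sorting $FG=1$ by
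exponents modulo $\ZZ$ gives $\al+\al'\in\ZZ$ and $F_0G_1+F_1G_0=0$. If $F_0=0$
then $G_0=0$, and $(1-t)^\al F$ is entire, without zeros and of polynomial
growth. This is (b). Otherwise $G_0\ne0$ and $\al,\al'\in\thalf+\ZZ$.

Now $T_1$ is a reflection on the span $V$ of the branches. If $T_1E\ne E$ for a
branch $E$, then $E-T_1E$ is a multiple of $F_1$ and $1/E-1/T_1E$ is a multiple
of $G_1$. Hence
\begin{equation}
E\cdot T_1E=\text{const}\cdot F\cdot T_1F.
\label{quad}
\end{equation}
In particular $T_1E\ne-E$, since otherwise $F/T_1F$ would be constant. So the
lines that are not fixed pointwise are interchanged in pairs.

We claim that there is only one such pair. Suppose that $E,T_1E$ give a second
one, and let $U$ be the span of $F,T_1F,E,T_1E$. Then $\dim U\le3$, and
\eqref{quad} is a nontrivial quadratic relation $Q(e)=0$ on a basis $e$ of $U$.
It cannot factor, so $\dim U=3$ and $Q$ is nondegenerate. Each reflection
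$T=T_0^mT_1T_0^{-m}$ moves $F$, so $Te=e+cD$ with $D=T_0^mF_1$ and
$0\ne c\in\CC^3$. From $Q(Te)=0$ we get $Q(c)D=-2Q(e,c)\ne0$, so $D\in U$. As
$F$ and the $T_0^mF_1$ span $V$, we have $V=U$.

The monodromy group therefore acts on the conic $Q=0$, and the lines in $V$
correspond to unordered pairs of its points. Take a coordinate on the conic in
which $T_1$ is the change of sign. If $F$ corresponds to $\{y,y'\}$, then by
\eqref{quad} the four points $\pm y,\pm y'$ are distinct and the moved lines are
the four pairs $\{\pm y,\pm y'\}$. In the graph whose edges are the lines of the
branches, these four points form the only component with more than two
vertices. So $T_0$ permutes them. It fixes $\{y,y'\}$, hence also
$\{-y,-y'\}$. But then the orbit of $\CC F$ has just two elements, a
contradiction.

Thus the compact Riemann surface of $F'/F$ covers the $t$-sphere with one simple
ramification point over 1, and all other ramification lies over 0 and $\iy$. By
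the Riemann--Hurwitz formula it has genus zero and three points over
$\{0,\iy\}$. One of these, given by the series $F$, is unramified. In a suitable
coordinate $s$ we therefore have $zt=s(1+s)^{-p}$ with $p\ge2$. For large $L$
the function $(1-t)^LF$ is $(1+s)^c$ times a polynomial in $s$. For large $j$,
its $j$-th Taylor coefficient is a nonzero rational multiple of $f_j$, and by
Lagrange inversion also of $z^j\binom{pj+c}j$. After increasing $c$ by a large
integer, the recurrences extend the resulting formula to all $j\ge0$.\qed

\section{Main results}
\label{results}
Let $\Omega(t)$ be a power series with $\Omega(0)=1$, and let $s_j(z)$ be the
coefficient of $t^j$ in $\Omega(t)^z$. Put
\begin{equation}
\GG^{(p,q,c)}_{n,k}[\Omega]:=\frac{(p+q)k+c}{pn+qk+c}\;s_{n-k}(pn+qk+c).
\label{gould}
\end{equation}
By Lagrange inversion, column $k$ expands $(t\,\Omega^q)^k\,\Omega^c$ in powers
of $t\,\Omega^{-p}$. So the inverse matrix is $\GG^{(-q,-p,-c)}[\Omega]$. This
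mechanism is classical, see \cite{BR,Eg}. For $\Omega=1+t$ we have
$s_j(z)=\binom zj$. We then write $\GG^{(p,q,c)}$ and speak of \emph{Gould's
matrix}.

Next put
\begin{equation}
\KK^{(\ga,\al,c)}_{n,k}:=
\frac{\big((1+\ga)(k+c)+\al\big)_{n-k}\,\big((1-\ga)(k+c)+\al\big)_{n-k}}
{(n-k)!\,(2k+2c+1)_{n-k}}\,.
\label{gasper}
\end{equation}
This is a limit case of Gasper's bibasic matrix \cite{Ga}, and for $\ga=1$ of
Bressoud's matrix \cite{Br}. Krattenthaler \cite{Kr} showed that the matrices
\[
\frac{\prod_{j=k}^{n-1}(a_j+b_k)}{\prod_{j=k+1}^n(b_j-b_k)}
\qquad\text{and}\qquad
\frac{a_k+b_k}{a_n+b_n}\,
\frac{\prod_{j=k+1}^n(a_j+b_n)}{\prod_{j=k}^{n-1}(b_j-b_n)}
\]
are mutually inverse. The choice $a_j=(j+c+\al)^2$, $b_j=-\ga^2(j+c)^2$ gives the
inverse of \eqref{gasper}, up to rescaling.

\begin{theorem}
\label{main}
If $A$ and $A^{-1}$ are both factorial, then one of the following holds.
\begin{enumerate}
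\item[\rm(i)] $A\sim1/(n-k)!$.
\item[\rm(ii)] $A\sim\GG^{(p,q,c)}$ with $p,q\in\ZZ$ and $p+q\ne0$.
\item[\rm(iii)] $A\sim\KK^{(\ga,\al,c)}$ or $A^{-1}\sim\KK^{(\ga,\al,c)}$, with
$\ga\ge2$ an integer.
\item[\rm(iv)] $A\sim R(n,k)\,\GG^{(p,-p,c)}_{n,k}$ with $p\in\ZZ$, or
$A\sim R(n,k)\,\KK^{(1,\al,c)}_{n,k}$ with $\al\notin\ZZ$, where $R$ is a
rational function.
\end{enumerate}
Conversely, all matrices in {\rm(i)--(iii)} are factorial with factorial
inverse. So are $\GG^{(p,-p,c)}$ for $c\notin\ZZ$ and $\KK^{(1,\al,c)}$ for
$\al\notin\ZZ$.
\end{theorem}

The converse follows from the inversion formulas above. In Sections \ref{local}
and \ref{comp} we show that case (a) of Proposition \ref{toep} leads to
(i)--(iii). In Section \ref{boundary} we show that (b) and (c) lead to (iv).

\begin{remark}
The factor $R$ cannot be omitted. Let $\al$ be rational but not an integer.
Multiply the Toeplitz matrix of $(1-t)^{-1}$, the diagonal matrix with entries
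$k\ge1$, and the Toeplitz matrix of $(1-t)^{1-\al}$. This gives
\[
A\sim\frac{(\al)_{n-k}}{(n-k)!}\,\big((\al-1)n+k\big),\qquad
A^{-1}\sim\frac{(-\al)_{n-k}}{(n-k)!}\,\big(n-(\al+1)k-\al\big).
\]
\end{remark}

We now turn to Jacobi polynomials. For
$\Omega=(1+\thalf(x+1)t)^{e_1}(1+\thalf(x-1)t)^{e_2}$ we have
\begin{equation}
s_j(z)=P_j^{(e_1z-j,\,e_2z-j)}(x),
\label{jac}
\end{equation}
and the inversion of \eqref{gould} with $(p,q,c)=(\mu,0,\nu)$ gives
\[
\sum_{k=0}^n\frac\nu{\mu k+\nu}\,s_k(\mu k+\nu)\,s_{n-k}(-\mu k-\nu)=\de_{n,0}.
\]
For $e_1=e_2=-1$ this is, after a change of variables, the Gegenbauer formula of
Brown \& Roman. So it is an extension of the kind asked for in
\cite[Section 4]{CK}. Its existence is a direct consequence of Lagrange
inversion. Theorem \ref{main} adds uniqueness.

Put $j=n-k$. Say that a matrix is \emph{of Jacobi type} if its entries are
\[
u_nv_k\,R(n,k)\,P_j^{(U-j,\,V-j)}(x).
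\]
Here $u_n,v_k\ne0$ do not depend on $x$, and $R$ is a quotient of products of
linear forms, none vanishing on a whole diagonal. Furthermore $U$, $V$ and
$W:=j-1-U-V$ are linear forms, and the coefficients of each of them satisfy
$p\ne0,1$ and $q\ne0,-1$ and $p+q\ne0$. The usual linear transformations of
Jacobi polynomials permute $U,V,W$.

\begin{corollary}
If $A$ and $A^{-1}$ are of Jacobi type, then, after a permutation of $U,V,W$,
the forms $U$ and $V$ are proportional and $R\sim1/U$. Thus $A$ is given by
\eqref{gould} and \eqref{jac}, up to rescaling.
\end{corollary}
\Proof
Take the values at $x=\pm1$ and the coefficients of $x^j$. It follows that
$R\binom Uj$, $R\binom Vj$ and $R\binom Wj$ have factorial inverses. Each has
non-rational factors in exactly two directions other than 1, so it falls under
(ii). Hence $R\sim(U+1)_{i-1}(j-U)_{-i}$ for some $i\in\ZZ$, and similarly with
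$V$ and $W$.

If $i\ne0,1$, then $R$ involves two directions. The form $j$ decomposes uniquely
along these, so the linear parts of $V$ and $W$ are among those of $U$ and
$j-U$. This contradicts $U+V+W=j-1$, as we see by putting $n=k$. So $i=0$ or
$i=1$. Then one form from each of the pairs $\{U,V+W\}$, $\{V,U+W\}$,
$\{W,U+V\}$ gives $R$ as its reciprocal, and these three forms are proportional.
Since $U,V,W$ cannot all be proportional, the three forms are $U,V,U+V$ up to a
permutation.\qed

\begin{remark}
Some questions are left open. We have not determined which factors $R$ can occur
in (iv). Our definition also excludes non-integer coefficients $p,q$, as well as
irreducible nonlinear polynomial factors in the entries. Finally, it would be
valuable to have a basic hypergeometric version of Theorem \ref{main}.
\end{remark}

\section{A formal identity and its local consequences}
\label{local}
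In this section and the next one, assume \eqref{norm} with $F=e^t$. Put
\[
\bfa(n,k):=\Gamma(k-n)\,a(n,k),\qquad
\bfb(n,k):=\frac{b(k,n)}{\Gamma(k-n+1)}\,,\qquad
\be:=n\,\bfa\bfb=\frac{a(n,k)\,b(k,n)}{x-1}\,.
\]
By Stirling's formula
\[
\frac{\bfa(n+N,k)}{\bfa(n,k)}=n^{-N}X(x)^N\ep(N),\qquad
\ep(N)\in1+n^{-1}\CC(x)[N][[n^{-1}]].
\]
Here $X=z\prod(p_i+q_ix)^{e_ip_i}$, with the product taken over the factors of
$\bfa$. This rational function has a simple pole at $x=1$. Put $h:=X'/X$ and
$\nabla:=\pa_x+Nh$, so that $\pa_x(X^N\om)=X^N\nabla\om$. The next lemma is
modelled on the formal construction of Bergman kernels in \cite{BBS}.

\begin{lemma}
The expansion of $\be$ has no exponential factor. It lies in
$\CC(x)[[n^{-1}]]$, it has leading term $-h$, and
\begin{equation}
\ep(N)\,\be=-h+\nabla\om\qquad\text{for some }\om\in\CC(x)[N][[n^{-1}]].
\label{star}
\end{equation}
\end{lemma}
\Proof
Since $X$ has a simple pole, a unique $\be^*\in(x-1)^{-1}\CC[[x-1,n^{-1}]]$
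satisfies
\begin{equation}
\Res_{x=1}X^N\ep(N)\,\be^*=\de_{N,0}\qquad(N=0,1,2,\ldots).
\label{res}
\end{equation}
Put $k=n+j$ and $b^*(j):=(x-1)\be^*/a(n,k)\in\CC[j][[n^{-1}]]$. Up to a power of
$n$, the residue in \eqref{res} is the sum of the residues in $j$ of
\[
\frac{a(n+N,n+j)\,b^*(j)}{j(j-1)\cdots(j-N)}\,.
\]
So the $b^*(j)$, $j\ge0$, solve the triangular system which $AB=I$ imposes on
the $b(n+j,n)$. Hence $(x-1)\be^*=a(n,k)\,b(k,n)$ in $\CC[j][[n^{-1}]]$. Take
logarithms and compare with \eqref{stir}. The terms of the form $nS(x)$ must
cancel, and $\be=\be^*$.

Equation \eqref{res} also holds for $N<0$, because the integrand is then
regular. By the rule
\begin{equation}
N\varphi\equiv-\pa_x(\varphi/h)\qquad\text{modulo the image of }\nabla,
\label{rule}
\end{equation}
$\ep(N)\be$ reduces to a unique series free of $N$, with coefficients in
$\CC((x-1))$. This series has the same residues against all $X^N$, $N\in\ZZ$, as
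$-h$. So it equals $-h$. In particular $\be$ has leading term $-h$. By
\eqref{stir} all coefficients of $\be$ are then rational, and so are those
of $\om$.\qed

\medskip
Fix a direction $x_0$ and put $y=x-x_0=w/n$ and $\nu=-x_0N$. Let $\phi$, as in
\eqref{locfac}, be the local factor of $\bfa$. By the lemma, the local factor of
$\bfb$ is
\[
\psi(w)=w^{-mw+\rho-\al}e^{mw}\big(1+O(w^{-1})\big),
\]
where $\rho$ is the order of $h$ at $x_0$. Moreover $\be$ equals
$n^{-\rho}\phi\psi$ times a unit of $\CC[[y,n^{-1}]]$. The poles of $h$ are
simple, and its residue at $x_0$ is $-x_0m$. Integrating the logarithmic
$n$-derivative of the other factors of $\bfa$, we get
\begin{equation}
\frac{\bfa(n+N,k)}{\bfa(n,k)}=\la(n,N)\,\frac{\phi(w+\nu)}{\phi(w)}\,e^\Delta,
\qquad
\Delta=\sum_{l\ge i\ge1}c_{i,l}\int_0^N\frac{(w-x_0t)^i}{(n+t)^l}\,dt,
\label{Delta}
\end{equation}
where $\la$ does not depend on $x$.

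\begin{lemma}
\label{hidden}
If $m=0$ then $\phi=\psi=1$.
\end{lemma}
\Proof
Now $\rho\ge0$ and $\sum c_{i,i}y^i=\log(X(x)/X(x_0))$, so the first nonzero
$c_{i,i}$ has $i=\rho+1$. The form of \eqref{star} is unchanged on
multiplication by an element of $1+Nn^{-1}\CC[N][[n^{-1}]]$, since
$Nh=\nabla1$. Thus we may drop the contribution of $\la$.

Give $N$ and $w$ weight $\rho+1$, and give $n$ weight $\rho+2$. The reduction
\eqref{rule} does not raise weights, so we may pass to the terms of top weight.
These involve $n$ through a quantity $\ka\,n^{-\rho-1}$ with $\ka\ne0$, which we
may put equal to 1 by homogeneity. Then \eqref{star} says that
\[
w^\rho\Big(1+\frac\nu w\Big)^\al
\exp\Big(\frac{(w+\nu)^{\rho+2}-w^{\rho+2}-(\rho+2)\nu w^{\rho+1}}
{(\rho+1)(\rho+2)}\Big)\equiv w^\rho
\]
under the rule $\nu w^e\equiv(\rho-e)\,w^{e-\rho-1}$. The first correction on
the left is
\[
\al\nu w^{\rho-1}+\thalf\nu^2w^{2\rho}\equiv(\al-\thalf\rho)\,w^{-2}.
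\]
So $\al=\thalf\rho$. The second correction is then
\[
\binom\al2\nu^2w^{\rho-2}+\Big(\frac\al2+\frac\rho6\Big)\nu^3w^{2\rho-1}
+\frac18\,\nu^4w^{3\rho}\equiv-\frac{\rho(\rho+2)(\rho+3)}{12}\,w^{-\rho-4}.
\]
Hence $\rho=\al=0$.

Suppose that $\phi=1+cw^{-e}+\cdots$ and $\psi=1+c'w^{-e}+\cdots$ with
$(c,c')\ne(0,0)$. Multiply \eqref{star} by $(X/X(x_0))^N$ and take the residue
at $x_0$. It vanishes, and only $\phi(w+\nu)\psi(w)-1$ contributes to it. In top
weight this gives
\[
0=\Res_w\big(c\,(w+\nu)^{-e}+c'w^{-e}\big)e^{\nu w}
=\frac{\nu^{e-1}}{(e-1)!}\,\big(c\,e^{-\nu^2}+c'\big),
\]
where $(w+\nu)^{-e}$ is expanded in powers of $\nu$. So $c=c'=0$, a
contradiction.\qed

\begin{lemma}
\label{single}
Let $m\ne0$, and let $\Res$ denote the coefficient of $w^{-1}$. There is a
linear form $\ell=m(w+c)$ such that $\phi$ and $\psi$ are the local factors of
$\Gamma(\ell)$ and $1/\Gamma(\ell+1)$.
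\end{lemma}
\Proof
Now $\rho=-1$. For $\nu=j/m$ with $j\in\ZZ$, the function $X^N$ is $y^j$ times a
unit. So \eqref{star} gives
\begin{equation}
\Res_{x=x_0}X^N\ep(N)\,\be=x_0m\,\de_{j,0}.
\label{locres}
\end{equation}
The leading order in $n$ is $\Res\,\phi(w+j/m)\,\psi(w)=\de_{j,0}$.

Let $\tau$ and $\tau^*$ be the shifts of $w$ by $1/m$ and $-1/m$. Both
$\tau^j\phi/\phi$ and $\tau^{*j}\psi/\psi$ are $w^j(1+O(w^{-1}))$. Hence
\[
w\phi=\chi(\tau)\,\phi,\qquad w\psi=\chi^*(\tau^*)\,\psi,
\]
for unique $\chi,\chi^*\in\tau+\CC[[\tau^{-1}]]$. As $\Res$ is invariant under
shifts, $\Res\,(\tau^i\phi)(\tau^{*j}\psi)=\de_{i+j,0}$. Therefore the
coefficients of $\tau^{-j}$ satisfy
\[
\chi_{-j}=\Res\,(w\phi)(\tau^{*j}\psi)
=\Res\,(w+j/m)(\tau^j\phi)\,\psi=\chi^*_{-j}.
\]
So $\chi^*=\chi$.

Put $\tha=\tau\,d/d\tau$, and let $Y$ be a formal solution of
$\tha Y=-m\chi Y$. Under $Z\mapsto Z(\tau)\phi$, multiplication by $w$
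corresponds to $\chi-\tha/m=Y^{-1}(-\tha/m)Y$. We have
$P(w)\,\tau^m\phi=Q(w)\,\phi$ with polynomials satisfying $\deg Q-\deg P=m$.
Thus
\[
\big(P(-\tha/m)\,\tau^m-Q(-\tha/m)\big)\,Y=0.
\]
For either sign of $m$, this equation is regular on $\CC\setminus\{0\}$ and at
worst regular singular at 0. In the same way $\psi$ yields such an equation for
$1/Y$. By Theorem \ref{HS}, $\chi$ is algebraic, so it converges near $\iy$.

Both $Y$ and $1/Y$ now continue holomorphically along all paths in
$\CC\setminus\{0\}$. So $\chi$ is a Laurent polynomial. It has no pole at 0,
because $Y$ has moderate growth there. Hence $\chi=\tau-c$, that is,
\[
\phi(w+1/m)=(w+c)\,\phi(w),\qquad\psi(w-1/m)=(w+c)\,\psi(w).
\]
These relations determine the two formal series.\qed

\section{Computations leading to cases (i)--(iii)}
\label{comp}
By Lemmas \ref{hidden} and \ref{single} there are linear forms
$\ell_i=p_in+q_ik+c_i$, $1\le i\le d$, with $p_iq_i\ne0$, with distinct
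directions and with $\ell_1=k-n$, such that
\begin{equation}
A\sim\frac{\Gamma(\ell_2)\cdots\Gamma(\ell_d)}{(n-k)!}\,,\qquad
-\frac\be n=\frac{u(n)\,v(k)}{\ell_1\cdots\ell_d}\,.
\label{shape}
\end{equation}
Here $u=\sum_{e\ge0}u_en^{r-e}$ and $v=\sum_{e\ge0}v_ek^{s-e}$ are formal series
with $u_0v_0\ne0$. Put $\bar\ell_i=p_in+q_ik$, $\mu_i=p_i/q_i$ and
$\si_i=p_i+q_i$. Since $\be$ has leading term $-h$,
\begin{equation}
H:=\sum_i\frac{p_iq_i}{\bar\ell_i}=\sum_i\frac{p_i}{k+\mu_in}
=\frac{u_0v_0\,n^rk^s}{\bar\ell_1\cdots\bar\ell_d}\,.
\label{H}
\end{equation}
So $r,s$ are nonnegative integers with $r+s=d-1$. Also, $r\ge1$ iff
$\sum p_i=0$, and $s\ge1$ iff $\sum q_i=0$. For $A^{-1}$ the forms are
$-\ell_i(k,n)$, so $r$ and $s$ are interchanged.

If $d=1$ we have (i). If $d=2$ then $p_2=1$ or $q_2=-1$, and we have (ii).
Assume from now on that $d\ge3$.

\begin{lemma}
The series $u,v$ are polynomials, and
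\begin{equation}
\sum_i\frac{p_iq_i}{\ell_i}=\frac{u(n)\,v(k)}{\ell_1\cdots\ell_d}\,.
\label{exact}
\end{equation}
\end{lemma}
\Proof
By \eqref{locres} with $j=0$, the series
$Z=uv-\sum_ip_iq_i\prod_{j\ne i}\ell_j$ vanishes on each line $\ell_i=0$.
Suppose that $Z\ne0$. Its top homogeneous component, say of degree $d-1-e$, then
vanishes in $d$ real directions.

If $e<d$, the powers of $n$ in this component lie between $\min(0,r-e)$ and
$\max(r,d-1-e)$. These bounds differ by less than $d$, which is impossible. So
$e\ge d$. The higher components of $Z$ vanish, so $u_l=0$ for $r<l<e$ and
$v_l=0$ for $s<l<e$. Thus the top component is
$u_ev_0n^{r-e}k^s+u_0v_en^rk^{s-e}$. But a binomial vanishes in at most two real
directions. So $Z=0$.\qed

\medskip
Next take $j=-1$ in \eqref{locres} at the direction of $\ell_i$. Then
$N=-1/p_i$, and the singular factor of the integrand is $1/(\ell_i(\ell_i-1))$.
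So the remaining factor has the same value at $\ell_i=0$ and at $\ell_i=1$. With
$P_j=-p_j/p_i$ and $Q_j=q_j/q_i$ this is the formal identity
\begin{equation}
\frac{v(k+1/q_i)}{v(k)}\prod_{j\ne i}
\frac{\Gamma(\ell_j+P_j+Q_j)\,\Gamma(\ell_j+1)}
{\Gamma(\ell_j+P_j)\,\Gamma(\ell_j+Q_j+1)}=1\qquad\text{on }\ell_i=0.
\label{N1}
\end{equation}

\begin{lemma}
\label{rs}
We have $r,s\le2$. If $r=2$ then $\sum\mu_i=0$, and if $s=2$ then
$\sum\mu_i^{-1}=0$.
\end{lemma}
\Proof
Put $L=\pa_n\pa_k\log H=\sum p_jq_j/\bar\ell_j^{\,2}$ and
$\Lambda=L/H-\sum1/\bar\ell_j$. We first show that $\pa_n\pa_k\Lambda$ vanishes
on $\bar\ell_i=0$. Rescale the variables so that $\bar\ell_i=k-n$ and
$\bar\ell_j=P_jn+Q_jk$; this does not affect $\Lambda$.

Expand the logarithm of \eqref{N1} around $(n+\thalf,k+\thalf)$, using
$(\log\Gamma)''(z+\thalf)=z^{-1}-\frac1{12}z^{-3}+\cdots$. The first terms are
$v'/v+\sum_{j\ne i}(P_j-1)Q_j/\ell_j$. They vanish on the line: multiply
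\eqref{exact} by $\ell_i$ and take the logarithmic $k$-derivative. The terms of
degree $-3$ then give
\begin{equation}
s+\sum_{j\ne i}\frac{(P_j-1)\,Q_j\,\big((P_j-1)^2+Q_j^2-1\big)}{(P_j+Q_j)^3}=0.
\label{third}
\end{equation}
Put $t_j=Q_j/(P_j+Q_j)$, $M_e=\sum_{j\ne i}P_jt_j^e$ and
$T_e=\sum_{j\ne i}t_j^e-s$. For $n=1$, $k=1+w$, formula \eqref{H} reads
\[
-wH=1-M_1w+M_2w^2-M_3w^3+\cdots=(1+w)^s\prod_{j\ne i}(1+t_jw)^{-1}.
\]
So $T_1=M_1$, $T_2=2M_2-M_1^2$ and $T_3=3M_3-3M_1M_2+M_1^3$. From
$L=-\pa_w\big((1+w)\pa_w\log H\big)$ we find
$L/H=w^{-1}+M_1+\la_1w+\la_2w^2+\cdots$, where
\[
\la_1=M_2-M_1,\qquad\la_2=4M_2-5M_3-3M_1^2+6M_1M_2-2M_1^3.
\]
Now \eqref{third} can be rewritten as
\[
2\sum_{j\ne i}\frac{P_jQ_j}{(P_j+Q_j)^3}
=3T_1-6T_2+4T_3-M_1+2M_2-2M_3=-2\la_1-2\la_2.
\]
The outer members are the values at $n=k=1$ of $\pa_n\pa_k$ applied to
$\sum_{j\ne i}1/\bar\ell_j$ and, by homogeneity, to $L/H-1/\bar\ell_i$. This
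proves the claim.

The function $\Lambda$ has no poles on the lines $\bar\ell_i=0$. So
$\Lambda=\sum_{e=1-s}^r\ka_en^{-e}k^{e-1}$, a sum of $d-1$ consecutive terms.
Since $\pa_n\pa_k\Lambda$ vanishes in $d$ directions, it is zero. Thus $\ka_e=0$
for $e\ne0,1$. It follows that $L=\sum\mu_j(k+\mu_jn)^{-2}$ vanishes to order at
least $r-1$ at $n=0$, that is, $\sum\mu_j^e=0$ for $1\le e\le r-1$. The $\mu_j$
are real and nonzero, so $r\le2$. The statements about $s$ follow by
symmetry.\qed

\medskip
By passing to $A^{-1}$ if necessary, assume that $r\ge s$. Then either $r=s=1$
and $d=3$, or $r=2$ and $d=3+s\le5$.

Call a vertical or horizontal line a \emph{ruling} if $uv$ vanishes on it. By
\eqref{exact}, at a point lying on exactly $e\ge1$ of the lines $\ell_i=0$, the
orders of $u$ and $v$ add up to $e-1$. In particular, a ruling meets these lines
only in multiple points.

\subsection*{The lines are not concurrent}
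Each ruling then splits the $d$ lines into at least two groups of at least two
lines. So $d\ge4$.

Let $d=5$. Each ruling contains a double and a triple point, so it is a simple
zero of $uv$. Thus there are four rulings, and each triple point lies on two of
them. So there are two triple points. The two lines which miss the first of them
meet in the second. Hence a ruling through the first contains no double point, a
contradiction.

Let $d=4$. Each ruling contains two double points and is simple, and no double
point is on two rulings. So the rulings are the three diagonals of a complete
quadrilateral. Two are vertical, and one is horizontal, say $k=-c$. By the
harmonic property of the quadrilateral, the horizontal diagonal bisects both
vertical ones. So the configuration is symmetric in this line, and we may write
$(\mu_i)=(-1,1,\mu,-\mu)$.

By \eqref{H}, $p_i$ is proportional to $\mu_i/\prod_{j\ne i}(\mu_i-\mu_j)$. So
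$(p_i)=(-1,-1,1,1)$, and
\begin{equation}
\ell_2=-(n+k+2c),\qquad\ell_3,\ell_4=n+c+\al\pm\ga(k+c),
\label{forms}
\end{equation}
with $\ga\ge2$ an integer. This is (iii).

\subsection*{The lines are concurrent}
If $r=s=1$, then $\ell_1+\ell_2+\ell_3$ is constant and hence zero. So
$\Gamma(\ell_3)\sim1/\Gamma(\ell_2-n+k+1)$, and we have (ii).

Let $r=2$. By \eqref{H} and Lemma \ref{rs},
\begin{equation}
\sum_{j\ge2}p_j=1,\qquad\sum_{j\ge2}p_j\mu_j=-1,\qquad\sum_{j\ge2}\mu_j=1.
\label{sums}
\end{equation}
Let $(-c,-c)$ be the common point and put $t=k+c$. Then $v$ is a constant
multiple of $t^s$. With $D(\tha)=(t+1-\tha)/(t+\tha)$, the case $i=1$ of
\eqref{N1} becomes
\[
D(0)^s\prod_{j\ge2}\ \prod_{l=1}^{p_j-1}D(l/\si_j)=1.
\]
For $p_j<0$ the inner product means $\prod_{l=p_j}^0D(l/\si_j)^{-1}$.

We have $D(\tha)D(1-\tha)=1=D(\thalf)$, while the $D(\tha)$ with $\tha<\thalf$
are multiplicatively independent. After cancellation, the $j$-th inner product
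is a power of $D(0)$ times
\[
\prod_{l=1}^{L_j}D\big(\eta_jl/|\si_j|\big)^{\eta_j\sgn\si_j},\qquad
\eta_j=\sgn(p_jq_j),\quad
L_j=\min\big(|p_j-\thalf|,|q_j+\thalf|\big)-\thalf,
\]
with all arguments less than $\thalf$. If some $L_j$ is positive, choose such a
$j$ with $|\si_j|$ maximal. Its factor with $l=1$ can only be cancelled by an
index $j'$ with $\si_{j'}=-\si_j$. Two possibilities remain.

First, all $L_j$ may be zero. Then each $j\ge2$ has $p_j=1$ or $q_j=-1$.
Subtracting the last two relations in \eqref{sums} gives
$\sum_{j\ge2}p_j(p_j-1)=2$. So exactly one $p_j$, say $p_2$, differs from 1, and
it is 2 or $-1$. The first relation forces $p_2=-1$ and $d=4$. The third gives
$q_4=-q_3$. This is \eqref{forms} with $\al=0$.

Second, we may have $\si_3=-\si_2$, after renumbering. We show that this is
impossible. The sum $\sum_{j\ge2}\si_j=\sum_iq_i$ vanishes iff $s\ge1$, and
$\si_j\ne0$ for $j\ge2$. This excludes $d=3$ and $d=4$. So $d=5$, $s=2$ and
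$\si_5=-\si_4$.

Write $\bar\ell_2+\bar\ell_3=\de\,(n-k)$ and
$\bar\ell_4+\bar\ell_5=(1-\de)(n-k)$. Here $\de$ is an integer other than 0 and
1, since the directions are distinct. Comparison of poles shows that
$\sum_{j\ge2}\si_j^2/\bar\ell_j=-(n-k)^2H/(nk)$. By \eqref{H} this means that
\[
\de\,\si_2^2\,\bar\ell_4\bar\ell_5+(1-\de)\,\si_4^2\,\bar\ell_2\bar\ell_3
=\text{const}\cdot nk.
\]
The coefficients of $n^2$ and $k^2$ give $\mu_2\mu_3=\mu_4\mu_5$. Since
$\sum_{j\ge2}\mu_j=1=\sum_{j\ge2}\mu_j^{-1}$, both products equal 1. Thus
$(p_3,q_3)=-(q_2,p_2)$ and $(p_5,q_5)=-(q_4,p_4)$.

Put $\xi=\mu_2+\mu_2^{-1}$. Then $|\xi|>2$, because $\mu_2\ne\mu_3$. Also
\[
p_2\mu_2+p_3\mu_3=\de\,(\xi+1),\qquad p_4\mu_4+p_5\mu_5=(1-\de)(2-\xi).
\]
By \eqref{sums}, $(2\de-1)\,\xi=\de-3$. For a nonzero integer $\de$ this gives
$|\xi|\le2$, a contradiction. Theorem \ref{main} is now proved in case (a).

\section{The boundary cases}
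\label{boundary}
Assume case (b) or (c) of Proposition \ref{toep}, with $t$ rescaled as there. We
use \eqref{split}, where $F_0=G_0=0$ in case (b). Put $y=-\log t$ and
$\tha=-\pa_y$. Then $a(n,n-\tha)F$ is the expansion of $\sum_jA_{n,n-j}t^j$ in
powers of $n^{-1}$. For such symbols the matrix product becomes
\[
A\circ B=\sum_{e\ge0}\frac1{e!}\,\pa_y^eA\;\pa_n^eB.
\]
Put $A_i=a(n,n-\tha)F_i$ and $B_i=b(n,n-\tha)G_i$. In each order of $n^{-1}$,
the identity $A\circ B=1$ is a finite differential identity in $F$ and $G$.
Sorting it by exponents at $y=0$ gives
\begin{equation}
A_1\circ B_1=1-A_0\circ B_0,\qquad A_0\circ B_1+A_1\circ B_0=0.
\label{AB}
\end{equation}

\begin{lemma}
The function $S$ in \eqref{stir} vanishes, both for $a$ and for $b$.
\end{lemma}
\Proof
Otherwise let $M\ge2$ be the lower of their orders at $x=1$. Give $n$ weight $M$
and $y$ weight $1-M$, and put $z=n^{1-M}y^{-M}$. The part of $A_1$ of top weight
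is a constant multiple of
\[
\exp(\ka\,n^{1-M}\tha^M)\,y^{-\al}=y^{-\al}\,\Phi(z),\qquad
\Phi(z)=\sum_{i\ge0}\frac{(\al)_{Mi}}{i!}\,(\ka z)^i.
\]
For $B_1$ we get a similar series $\Psi$ with parameters $\al',\ka'$, and
$(\ka,\ka')\ne(0,0)$. In top weight $\circ$ is the ordinary product. By
\eqref{AB} the coefficients of $A_1\circ B_1$ are holomorphic at $y=0$, so
$\Phi\Psi$ is a nonzero polynomial. By Theorem \ref{HS} both series converge.
Since $M\ge2$ and $\al,\al'\notin\ZZ$, this forces $\ka=\ka'=0$.\qed

\begin{lemma}
\label{poly}
The local factors of $a$ and $b$ at every direction $x_0\ne-1$ are polynomials.
In case {\rm(c)} this also holds at $x_0=-1$.
\end{lemma}
\Proof
Apply the substitution
\[
n^cy^e\ \longmapsto\ n^{c-e}\,\frac{\Gamma(s+1)}{\Gamma(s+1-e)}\,,
\]
with the quotient expanded at $s=\iy$. By the Chu--Vandermonde sum it turns
$\circ$ into the product determined by $\mu(s)\,n^c=n^c\mu(s+c)$. Leading
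monomials (first in $n$, then in $s$) multiply as commuting quantities. So there
are no zero divisors.

The symbols $A_0,B_0$ become series in $n^{-1}$ whose coefficients are
polynomials in $s$. Write $F_1=\sum_lF_{1,l}\,y^{l-\al}$. By the beta integral,
$A_1$ becomes $\sum_en^{\al-e}\mu_e(s)$, where $\mu_e$ is the expansion of
$\int_0^1K_e(x)\,x^s\,dx$ coming from $x=1$, and
\[
\sum_en^{-e}K_e(x)=a(n,nx)\sum_l\frac{F_{1,l}}{\Gamma(\al-l)}\,
n^{-l}(1-x)^{\al-l-1}.
\]
The last sum is a unit at any $x_0\ne1$. So the local factor at $x_0$ is a
polynomial as soon as all $K_e$ are holomorphic there. The same applies to
$B_1$.

We now use \'Ecalle's Stokes automorphism, see \cite{MS}, and recall why it is
multiplicative. The series $\mu=\mu_e$ is the formal Laplace transform of
$e^{-u}K_e(e^{-u})$. This function has at most exponential growth. Near any
point $\om$ it is a power of $u-\om$ times a holomorphic function, and it is
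singular only if $e^{-\om}$ lies in a fixed finite set of real numbers.

Fix a ray from 0 such that nearby rays meet no singular point except 0. The
Laplace integrals on its two sides, regularized at 0, are Borel sums
$\LL_\pm\mu$. By Cauchy's theorem
\[
\LL_-\mu=\sum_\om e^{-\om s}\,\LL_+\mu^\om,
\]
summed over the singular points on the ray, with $\mu^0=\mu$. Here $\mu^\om$ is
the expansion of a Hankel integral around $\om$. It is zero iff the integrand is
holomorphic at $\om$.

Borel summation respects sums, products and shifts, and a Borel sum is
asymptotic to its series. Apply $\LL_-$ to \eqref{AB}, in a fixed order of $n$.
We get identities $\sum_\om e^{-\om s}\LL_+Z_\om=0$ with formal series $Z_\om$.
The first nonzero $Z_\om$ would dominate for large $s$, so all $Z_\om$ vanish.
In other words, \eqref{AB} remains true if $A_1$ and $B_1$ are replaced by
\[
\sum_\om A^\om e^{-\om s}\quad\text{and}\quad\sum_\om B^\om e^{-\om s},\qquad
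A^\om:=\sum_en^{\al-e}\mu_e^\om,
\]
with $B^\om$ defined likewise and the exponentials treated as independent.

Let $x_0\ne\pm1$, and take the ray through a point where $e^{-u}=x_0$. It is not
vertical, so both sums are finite. Their product is $1-A_0B_0$. The product of
their last nonzero terms is nonzero, so both sums consist only of the term with
$\om=0$. This proves the first statement.

Only singular points in $\pi i\ZZ$ are left, so we may take the positive
imaginary axis and $\om=\pi i$. Assume case (c), and let $[\,\cdot\,]$ denote the
leading monomial. We have $e^{-\om s}n^c=e^{-\om c}n^ce^{-\om s}$. The powers of
$n$ are integers in $B_0$ and lie in $\thalf+\ZZ$ in $B_1$. So \eqref{AB} gives
\[
[A_1][B^\om]=\pm i\,[A^\om][B_1],\qquad
[A_0][B^\om]=\pm[A^\om][B_0],\qquad
[A_0][B_1]=-[A_1][B_0].
\]
As $A_0,B_0\ne0$, these relations are incompatible unless
$A^\om=B^\om=0$.\qed

\medskip
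In case (c), Lemma \ref{poly} and Proposition \ref{toep} give the first
alternative in (iv). In case (b) we have found that
\[
A\sim f(n-k)\,H(n+k)\,P(n,k),\qquad B\sim g(n-k)\,J(n+k)\,Q(n,k),
\]
where
\[
f(w)=\frac{\Gamma(w+\al)}{\Gamma(w+1)}\,,\qquad
g(w)=\frac{\Gamma(w-\al)}{\Gamma(w+1)}\,.
\]
Here $P,Q$ are products of linear forms with directions other than $\pm1$. By
Gauss's multiplication formula and $S=0$, each of $H,J$ has the form
$\prod\Gamma(w+c_i)^{e_i}$ with $\sum e_i=0$.

\begin{lemma}
\label{last}
If $H$ is not rational, then $J$ is a rational multiple of
$\Gamma(w+c-\al)/\Gamma(w+c)$ for some $c$.
\end{lemma}
\Proof
For some class modulo $\ZZ$, the exponents $e_i$ of $H$ have a positive sum $E$.
After translating $n$ and $k$ by a common constant, we may assume that $H$ has a
pole of order $E$ at all sufficiently negative integers. Let $M$ be a large
integer. The entry of $BA$ at $(n+\ep,-M+\ep)$ gives, for integers $n>-M$,
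\begin{gather}
\sum_{i=-M}^ng(n-i)\,J(n+i+2\ep)\,Q(n+\ep,i+\ep)\,\ga_i(\ep)=0,
\label{BA}\\
\ga_i(\ep):=W(i+\ep)\,f(i+M)\,H(i-M+2\ep)\,P(i+\ep,-M+\ep).\nonumber
\end{gather}
Here $W$ is an exponential times a quotient of gamma functions, coming from
\eqref{norm}.

There is a constant $C$, independent of $M$, with the following properties. For
$i>M+C$ the function $\ga_i$ is holomorphic at $\ep=0$. On each of the ranges
$-M\le i<-C$ and $C<i\le M+C$, its order at $\ep=0$ is constant apart from a
bounded number of exceptions. At an exception either $|i-M|\le C$ or the order
is higher. On the second range the constant is $-E$.

Let $-e<0$ be the least order on these two ranges, attained on the set $I$. If
$I$ has positive elements, then $i_+:=\max I=M+O(1)$. If it has negative
elements, then $i_-:=\min I=-M+O(1)$.

Divide \eqref{BA} by $g(n)J(n+2\ep)$ and take the coefficient of $\ep^{-e}$, for
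large $n$. Only $i\le M+C$ contribute, so we get an identity between rational
functions of $n$. The poles of the terms with $|i|\le C$ lie in a finite set
independent of $M$. Hence, with certain $\ka_i\ne0$,
\begin{equation}
\sum_{i\in I}\ka_i\,\frac{g(n-i)\,J(n+i)}{g(n)\,J(n)}\;Q(n,i)
\label{rel}
\end{equation}
has no poles with $|n|\ge M/2$. Note that $Q(n,i)\ne0$ if both $n$ and $i$ are
$\pm M+O(1)$.

Let $\operatorname{Re}n\ge M/2$. A term with $i>0$ can only have the simple
poles of $g(n-i)$, at $n=\al+i,\,\al+i-1,\ldots$. A term with $i<0$ can only
have the poles of $J(n+i)$. We draw two conclusions.
\begin{enumerate}
\item If $I$ has positive elements, the pole at $\al+i_+$ must be cancelled by a
term with $i<0$. So $I$ has negative elements.
\item Let $I$ have negative elements. Among the poles of $J$ of highest order in
a given class modulo $\ZZ$, let $w_0$ be the rightmost. The pole of the term
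$i_-$ at $n=w_0-i_-$ cannot be cancelled by other terms with $i<0$. So all poles
of $J$ are simple and lie in $\al+\ZZ$.
\end{enumerate}

For $\operatorname{Re}n\le-M/2$, replace $g$ and
$J=\prod\Gamma(w+c_i)^{e_i}$ by
\[
g^-(w)=\frac{\Gamma(-w)}{\Gamma(1+\al-w)}\,,\qquad
J^-(w)=\prod\Gamma(1-w-c_i)^{-e_i}.
\]
These differ from $g,J$ by 1-periodic factors, so \eqref{rel} is unchanged. Now
the terms with $i<0$ can only have the poles $n=i,\,i+1,\ldots$, and those with
$i>0$ only the poles of $J^-(n+i)$. The mirror image of the argument gives two
more conclusions.
\begin{enumerate}
\item[3.] If $I$ has negative elements, then it has positive elements and $J^-$
has a pole in $\ZZ$.
\item[4.] If $I$ has positive elements, then all poles of $J^-$ lie in $\ZZ$.
\end{enumerate}

So $I$ has elements of both signs, and all four conclusions apply. If $J$ were
rational, then $J^-=\pm J$ would have a pole in both $\ZZ$ and $\al+\ZZ$. So $J$
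is not rational. The sum of its exponents $e_i$ over a class of $c_i$ modulo
$\ZZ$ can be positive only for the class of $-\al$, where it is at most 1. It
can be negative only for the class of 0. Since $\sum e_i=0$, the function $J$ is
a rational multiple of $\Gamma(w-\al)/\Gamma(w)$.\qed

\medskip
If $H$ is rational, we have the first alternative in (iv), with $p=0$ and
$c=-\al$. Otherwise $J$ is not rational, by Lemma \ref{last}. Apply the lemma
again with $A$ and $B$ interchanged. Then $H$ is a rational multiple of
$\Gamma(w+2c+\al)/\Gamma(w+2c+1)$ for some $c$. This is the second alternative in
(iv), and the proof of Theorem \ref{main} is complete.

\end{document}
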